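\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\newline}

\begin{document}

\title{The Revenue Cost of Pure Bundling with Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist sells $k$ goods to a buyer whose values are independent, additive and private. When $k$ is large, a single price for the grand bundle extracts almost all the surplus per good, but the total surplus it misses is unbounded. How much more can the optimal mechanism earn? We answer this question for smooth value distributions on $(0,\infty)$, which need not be identical across goods. The gain is $k^{\gamma+o(1)}$, with $\gamma=1-\frac{1}{2(1-\rho)}$. Here $\rho\in(0,1]$ is the Cram\'er--Rao efficiency of the total value as an estimator of a common scale parameter, computed after the scores are ironed to be convex. Thus the total gain from all menus and lotteries tends to zero if $\rho>1/2$, and to infinity if $\rho<1/2$.
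\end{abstract}

\section{Introduction}

Consider a seller who has many goods, no production costs, and one buyer whose values for the goods she does not know. She could post one price for the whole collection, as sellers of channel packages and digital libraries do. Or she could screen the buyer with a menu of bundles and lotteries. She would like to know what the simpler policy costs her.

The direct way to find out is to compute the optimal mechanism. This is the central unsolved problem of multidimensional screening. Even with independent values the optimum may need a continuum of lotteries (Daskalakis, Deckelbaum and Tzamos 2017), and finding it is computationally hard (Daskalakis, Deckelbaum and Tzamos 2014). Solutions for an arbitrary number of goods are confined to special distributions. Pure bundling is optimal for identical exponential values (Giannakopoulos 2015). For identical uniform values, proofs of the mechanism conjectured by Giannakopoulos and Koutsoupias (2018) have recently been announced.\footnote{See \emph{The optimality of the Straight-Jacket Auction}, arXiv:2612.34781, and the references there.}

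A second approach settles for approximation. The better of pure bundling and separate sales earns a constant fraction of the optimum (Babaioff, Immorlica, Lucier and Weinberg 2020; see Huang 2026 and Giannakopoulos and Hahn 2026 for recent constants). These guarantees hold for all product distributions, but they allow a loss proportional to the number $k$ of goods.

A third approach lets $k$ grow. Armstrong (1999) and Bakos and Brynjolfsson (1999) show that bundling earns the expected total value up to an error $O(k^{2/3})$, and sharper tail bounds reduce the error to $O(\sqrt{k\log k})$. This argument compares bundling with the first best, which no mechanism attains. It therefore leaves open how much of the error a better mechanism could recover.

In this paper we determine the exponent of the recoverable part. For smooth value distributions, the optimal mechanism earns $k^{\gamma+o(1)}$ more than pure bundling, where $\gamma<1/2$ is given by a formula in the means, variances and (ironed) Fisher informations of the values. The exponent is often negative. With half-normal values, for instance, revenue grows like $k$ and the shortfall from the first best grows like $\sqrt{k\log k}$, yet no mechanism beats pure bundling by more than about $k^{-3.03}$. In other cases the gain diverges. Adding one option to the grand bundle is always enough to approach the exponent.

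The closest earlier result is due to Frick, Iijima and Ishii (2024). They fix the number of goods, let the seller's information become precise, and prove that pure bundling and the optimal mechanism approach the first best at the same leading-order rate. The counterpart of their conclusion in our setting is that the gain is $o(\sqrt{k\log k})$. Our theorem improves on such a statement by a power of $k$ and supplies a matching lower bound.\footnote{Fisher information also appears in their result, where it measures the quality of the seller's signals. Ours is a property of the value distribution itself.}

Our proof builds on standard tools. We write revenue as a linear functional of the buyer's utility, as in Manelli and Vincent (2006) and Daskalakis, Deckelbaum and Tzamos (2017). We integrate along rays, as in Armstrong (1996), and we iron by mean-preserving spreads, as in Rochet and Chon\'e (1998). The difficulty is precision: the upper bound must be accurate to an arbitrarily high power of $1/k$. We obtain this accuracy by ironing only within level sets of the total value, and by reducing what remains to densities on which no single good has much influence.

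We assume independence, zero costs and smooth densities with unbounded support, and we identify the gain only up to a factor $k^{o(1)}$. Section \ref{sec:disc} returns to these limitations.

\section{Model Assumptions and Main Result}

There are $k$ goods. The buyer's values $v=(v_1,\dots,v_k)\in(0,\infty)^k$ are independent, and $S:=\sum_i v_i$ is his value for the grand bundle. Each good belongs to one of finitely many classes. Values in class $j$ have density $f_j$, mean $\mu_j$ and variance $\sigma_j^2$. As $k\to\infty$, the share of goods in class $j$ converges to $\pi_j>0$. A subscript $i$ on $f$, $\mu$ or a similar object refers to the class of good $i$.

A mechanism assigns to each report $v$ a vector of allocation probabilities $q(v)\in[0,1]^k$ and a payment $t(v)$. It must make truthful reporting optimal, and the utility $u(v):=q(v)\cdot v-t(v)$ must be nonnegative. The functions $u$ that arise in this way are exactly the nonnegative convex functions with $\nabla u\in[0,1]^k$ almost everywhere, and then $q=\nabla u$ almost everywhere (Rochet 1987; Hart and Nisan 2017). We identify a mechanism with $u$, so its revenue is
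\[
R(u):=E[v\cdot\nabla u-u].
\]
Let $\Rev:=\sup_uR(u)$. Let $\BRev:=\sup_x xP(S>x)$ be the revenue of pure bundling.

Our assumptions concern the \emph{score}
\[
s_j(x):=-1-xf_j'(x)/f_j(x),
\]
which is the derivative of the log-likelihood with respect to the logarithm of a scale parameter.

\begin{assumption}\label{as:1}
Each $f_j$ is positive and twice continuously differentiable on $(0,\infty)$, with $\limsup_{x\to0}s_j(x)<0$ and $\lim_{x\to\infty}s_j(x)=\infty$.
\end{assumption}

\begin{assumption}\label{as:2}
For some constant $C$, we have $|s_j(x)|+|xs_j'(x)|\le C(1+x+|\log x|)^C$ for all $j$ and $x$.
\end{assumption}

The gamma, Weibull, lognormal and truncated normal distributions satisfy both assumptions. We impose no monotonicity or log-concavity.

The \emph{ironed score} $s_j^\circ$ is the convex function closest to $s_j$ in $L^2(f_j)$. Put $I_j:=\int(s_j^\circ)^2f_j$. If $s_j$ is convex, $I_j$ is the usual Fisher information for scale. Define
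\[
\mu:=\sum_j\pi_j\mu_j,\qquad \sigma^2:=\sum_j\pi_j\sigma_j^2,\qquad I:=\sum_j\pi_jI_j,\qquad \rho:=\frac{\mu^2}{\sigma^2I}.
\]
We show below that $0<\rho\le1$. When the scores are convex, this is the Cram\'er--Rao inequality, and $\rho$ is the limiting efficiency of $S/ES$ as an estimator of a factor that multiplies all values.

We first locate the benchmark. Throughout, $\ell:=\sqrt{k\log k}$.

\begin{proposition}\label{prop:price}
An optimal bundle price $p$ exists. Both $ES-p$ and $ES-\BRev$ equal $(\sigma+o(1))\ell$.
\end{proposition}

The Appendix proves this and all other intermediate results. Our main result measures what the seller gains by going beyond this benchmark.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold. If $\rho<1$, then
\[
\Rev-\BRev=k^{\gamma+o(1)},\qquad\text{where}\quad\gamma:=1-\frac1{2(1-\rho)}.
\]
If $\rho=1$, then $\Rev-\BRev=O(k^{-A})$ for every $A>0$.
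\end{theorem}

Here is the intuition. Raising the utility of type $v$ affects revenue with weight $T-1$, where $T:=\sum_is_i(v_i)$. A new option can only raise utilities, so it is profitable only if it attracts types with $T>1$. The types that it can attract cheaply are those with $S$ close to $p$. A typical such type has a very negative $T$, so the option must single out unusual types: their total value is low, but their values do not look like draws from a scaled-down distribution.

Incentive compatibility limits this targeting, because an option can test only convex functions of the values. The best available test statistic is $T^\circ:=\sum_is_i^\circ(v_i)$. In the normal approximation, $S$ has variance $k\sigma^2(1-\rho)$ conditional on $T^\circ=0$. The event that $S\approx ES-\sigma\ell$ and $T^\circ\ge0$ thus has probability about $k^{-1/(2(1-\rho))}$. Serving such a type is worth an amount of order $k$, which gives the exponent $\gamma$.

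\section{Proof of Theorem \ref{thm:main}}

The proof has six steps. Steps 1 and 2 collect facts about revenue and about the ironed score. Step 3 gives the lower bound. Step 4 reduces the upper bound to one residual term, Step 5 controls that term, and Step 6 combines the estimates.

\step{Terminology and Notation.}
A quantity is \emph{negligible} if it is $O(k^{-A})$ for every $A$. We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that hold up to a negligible additive error. Constants and error terms may depend on the densities and on parameters that are fixed before $k$, but never on the mechanism. We write $E[X;\mathcal A]$ for $E[X\mathbf 1_{\mathcal A}]$, $x_+$ for $\max(x,0)$, and $\|\cdot\|_n$ for the $L^n$ norm.

Burkholder's inequality gives $\|\sum_id_i\|_n\le C_n(\sum_i\|d_i\|_n^2)^{1/2}$ for martingale differences $d_i$ and $n\ge2$. Hence
\begin{equation}\label{eq:mom}
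\|\psi-E\psi\|_n=O(\sqrt k)\qquad\text{for every }n
\end{equation}
in two cases. The first is that $\psi=\sum_i\xi_i(v_i)$, where the $\xi_j$ are fixed functions with all moments finite. The second is that $\psi$ is $1$-Lipschitz in each coordinate, for then $|d_i|\le v_i+\mu_i$.

\step{Step 1. Revenue is linear in utility.}
We start with the consequences of our assumptions.

\begin{lemma}\label{lem:basic}
(a) The variables $v_i$, $\log v_i$ and $s_i(v_i)$ have finite moments of all orders.
(b) There is $c_0>0$ such that the distribution function $\Phi_j$ of the log-value in each class satisfies $\frac{d}{dy}\log\frac{\Phi_j}{1-\Phi_j}\ge c_0$.
(c) If $\psi$ is locally Lipschitz, and $|\psi|+|\nabla\psi|$ is bounded by a polynomial in $S$, then $E[v\cdot\nabla\psi]=E[\psi T]$.
\end{lemma}

By part (c), $Es_i(v_i)=0$, $E[v_is_i(v_i)]=\mu_i$, and
\begin{equation}\label{eq:rev}
R(u)=E[u\,(T-1)].
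\end{equation}
Bundling at price $x$ corresponds to $u=(S-x)_+$. Since $S$ has no atoms, we can differentiate \eqref{eq:rev} in $x$, and the optimal price satisfies
\begin{equation}\label{eq:foc}
E[T-1;\,S>p]=0.
\end{equation}

All the probabilities that we need come from the following standard moderate deviation principle.

\begin{lemma}\label{lem:md}
Let $\xi_j:(0,\infty)\to\mathbb R^d$ have mean zero and finite moments of all orders under $f_j$, and put $\Sigma:=\sum_j\pi_j\operatorname{Cov}(\xi_j)$. Let $Z_k:=\ell^{-1}\sum_i\xi_i(v_i)+r_k$, where $P(|r_k|>\varepsilon)$ is negligible for every $\varepsilon>0$. Let $J(z):=\sup_y(y\cdot z-y^\top\Sigma y/2)$. Then, for closed $F$ and open $O$,
\[
\limsup\frac{\log P(Z_k\in F)}{\log k}\le-\inf_FJ,\qquad
\liminf\frac{\log P(Z_k\in O)}{\log k}\ge-\inf_OJ.
\]
\end{lemma}

\step{Step 2. Two descriptions of the ironed score.}
The first description serves the lower bound and the second serves the upper bound.

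\begin{lemma}\label{lem:iron}
In each class, with expectations taken under $f_j$:
(a) $Es_j^\circ=0$, $E[xs_j^\circ(x)]=\mu_j$ and $E[s_js_j^\circ]=I_j$, and $s_j^\circ$ is an $L^2$ limit of convex Lipschitz functions.
(b) $I_j=\inf_ME(s_j+M''/f_j)^2$, where $M$ ranges over the nonzero, nonnegative functions in $C_c^\infty(0,\infty)$.
\end{lemma}

Part (a) and the Cauchy--Schwarz inequality give $\mu\le\sum_j\pi_j\sigma_j\sqrt{I_j}\le\sigma\sqrt I$. So $0<\rho\le1$.

\step{Step 3. One extra option approaches the exponent.}
Take convex Lipschitz functions $\varphi_j$ with mean zero that are close to $s_j^\circ$. For small $\delta,\tau>0$, put $X:=S-p$ and $Y:=\sum_i\varphi_i(v_i)$, and consider
\begin{equation}\label{eq:option}
u:=\max\Big\{0,\ X,\ \tfrac12\big(X+\tau(Y-\delta\ell)\big)\Big\}.
\end{equation}
If $\tau|\varphi_j'|\le1$ for all $j$, this is a mechanism. The buyer may walk away, buy the grand bundle, or take a contract that gives him each good $i$ with probability $(1+\tau\varphi_i'(v_i))/2$.

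\begin{proposition}\label{prop:lower}
Let $\rho<1$ and $\varepsilon>0$. There are $\varphi_j$, $\delta$ and $\tau$ such that the mechanism \eqref{eq:option} satisfies $R(u)-\BRev\ge k^{\gamma-\varepsilon}$ for all large $k$.
\end{proposition}

\step{Step 4. Ironing within level sets of the total value.}
We turn to the upper bound. Fix functions $M_j$ as in Lemma \ref{lem:iron}(b), and put
\[
\tilde s_j:=s_j+M_j''/f_j,\qquad\tilde I:=\sum_j\pi_jE\tilde s_j^2,\qquad\tilde\rho:=\frac{\mu^2}{\sigma^2\tilde I}.
\]
Then $\tilde\rho\le\rho$, and we can make $\tilde\rho$ as close to $\rho$ as we wish. We would like to replace $T$ in \eqref{eq:rev} by $\sum_i\tilde s_i(v_i)$. Doing so gives an upper bound on revenue, but the bound is not tight at pure bundling. The next lemma makes almost the same replacement with spreads that leave $S$ unchanged.

\begin{lemma}\label{lem:Q}
There is a continuously differentiable function $Q(v)$ with the following properties.
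(a) $E[\psi\chi(S)Q]\ge0$ for every convex Lipschitz $\psi$ and every bounded measurable $\chi\ge0$. In particular, $E[\chi(S)Q]=0$.
(b) $\|Q-\sum_iM_i''(v_i)/f_i(v_i)\|_n=O(1)$ for every $n$.
(c) Uniformly in $v$ and $i$, $|Q|=O(k)$ and $|v_i\partial_iQ|=O(1)$.
\end{lemma}

Fix a small $\delta>0$, and define
\[
\tilde T:=T+Q,\qquad\kappa:=\delta\ell,\qquad\lambda:=\min\{1,(p/S)^\kappa\},\qquad D:=\lambda(\tilde T+\kappa)-1.
\]
The event that determines the exponent is
\[
\mathcal E:=\{S\le p+2\kappa,\ \tilde T\ge-2\kappa\}.
\]
From now on, $u$ is any mechanism with $R(u)\ge\BRev$. Put
\[
w:=u-(S-p),\qquad W:=-v\cdot\nabla w=\sum_iv_i(1-q_i(v))\ge0.
\]
The function $w$ is convex and nonincreasing, and $W$ is the value that the mechanism withholds from the buyer.

\begin{lemma}\label{lem:dec}
The norms $\|u\|_n$ and $\|w\|_n$ are $O(\ell)$ for every $n$. Moreover, $E[D;S>p]=0$ and
\begin{equation}\label{eq:dec}
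R(u)-\BRev\le E[u|\tilde T|;\mathcal E]-E[(1-\lambda)W]+E[wD;S>p].
\end{equation}
\end{lemma}

It remains to show that the last term is essentially paid for by the withheld value.

\step{Step 5. No single good has much influence.}
Let $d(x,y)$ be the number of coordinates in which $x$ and $y$ differ. Call a positive continuous function $h$ on a compact set $G\subset(0,\infty)^k$ \emph{$\eta$-flat} if $|\log h(x)-\log h(y)|\le\eta\,d(x,y)$ for all $x,y\in G$. Reweighting the prior by such a function moves each value by at most a factor $e^{\eta/c_0}$, however large $k$ is. This yields the following comparison.\footnote{A multiplicative bound on the influence of one coordinate is the defining condition of differential privacy (Dwork et al.\ 2006). Eguia et al.\ (2023) use such bounds to compare conditional with unconditional expectations in a large population, as we do in the proof. The coupling is that of Rosenblatt (1952) and Knothe (1957), and the extension is that of McShane (1934).}

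\begin{lemma}\label{lem:flat}
Suppose that $P(G^c)$ is negligible, that $h$ is $\eta$-flat on $G$ with $h\le k^{O(1)}$, and that $\theta:=\eta/c_0\le1$. Put $\bar w:=Ew(e^\theta v)$. Then
\[
E[h(v)w(e^{2\theta}v);G]\ \lesssim\ \bar w\,E[h;G]\ \lesssim\ E[hw;G].
\]
\end{lemma}

To apply the lemma we split $D$ into two parts. There are intervals $[\alpha,\beta]$ and numbers $b$, depending on $k$, with $\log k\le b=k^{o(1)}$, such that $P(v\notin[\alpha,\beta]^k)$ is negligible and
\begin{equation}\label{eq:b}
x,\ |\log x|,\ |s_j(x)|,\ |xs_j'(x)|\ \le\ b\qquad\text{for all }j\text{ and all }x\in[\alpha/2,2\beta].
\end{equation}
Indeed, take the interval on which $1+x+|\log x|\le k^{a_k}$, where $a_k\to0$ slowly enough, and use Lemma \ref{lem:basic}(a) and Assumption \ref{as:2}. Put
\[
H:=b\sqrt k,\qquad\zeta:=\min\big\{1,\exp\big(b(S-p-2\kappa)/\sqrt k\big)\big\},
\]
and define
\[
B:=H\zeta\lambda,\qquad N:=1+\lambda(H\zeta-\tilde T-\kappa),\qquad\hat N:=1+\lambda\max\{H\zeta-\tilde T-\kappa,\ \kappa\}.
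\]
Then $D=B-N$. The functions $B$ and $\hat N$ are positive and vary slowly. The restriction to $\{S>p\}$ introduces a jump, which we smooth out by a small random dilation.

\begin{proposition}\label{prop:comp}
There is $\theta=k^{-1/2+o(1)}$, independent of the mechanism, such that $\bar w:=Ew(e^\theta v)$ satisfies
\begin{align*}
E[w\hat N;S>p]&\gtrsim\bar w\,E[\hat N;S>p],\\
E[wB;S>p]&\lesssim\bar w\,E[B;S>p]+\tfrac12E[(1-\lambda)W].
\end{align*}
\end{proposition}

\step{Step 6. Completion of the proof.}
Write $D=B-\hat N+(\hat N-N)$. Proposition \ref{prop:comp} and the identity $E[D;S>p]=0$ give
\[
E[wD;S>p]\lesssim\tfrac12E[(1-\lambda)W]+E[(w-\bar w)(\hat N-N);S>p].
\]
Now $\hat N-N=\lambda(\tilde T+2\kappa-H\zeta)_+$. This is at most $|\tilde T|+2\kappa$, and it vanishes outside $\mathcal E\cup\{\tilde T>H-2\kappa\}$. The second of these events has negligible probability by Lemmas \ref{lem:md} and \ref{lem:Q}(b), because $H/\ell\to\infty$.

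We have $|\bar w|\le|Ew|+(e^\theta-1)ES\le k^{1/2+o(1)}$. Also $\|\tilde T\|_n=O(\sqrt k)$, by \eqref{eq:mom} and Lemma \ref{lem:Q}(b). So Lemma \ref{lem:dec} and H\"older's inequality yield, for every fixed $n>2$,
\begin{equation}\label{eq:final}
R(u)-\BRev+\tfrac12E[(1-\lambda)W]\lesssim k^{1+o(1)}P(\mathcal E)^{1-2/n}.
\end{equation}

It remains to bound $P(\mathcal E)$. On $\mathcal E$, Proposition \ref{prop:price} gives
\[
\frac{\mu}{\tilde I}\,\tilde T-(S-ES)\ge\big(\sigma-2\delta(1+\mu/\tilde I)+o(1)\big)\ell.
\]
By Lemma \ref{lem:Q}(b), the left side differs from $\sum_i\big[\frac{\mu}{\tilde I}\tilde s_i(v_i)-(v_i-\mu_i)\big]$ by a term that is bounded in every $L^n$. Since $\int M_j''=\int xM_j''=0$, we have $E\tilde s_i(v_i)=0$ and $E[v_i\tilde s_i(v_i)]=\mu_i$. The summands are therefore centered, and their average variance tends to $\sigma^2-\mu^2/\tilde I=\sigma^2(1-\tilde\rho)$. By Lemma \ref{lem:md},
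\[
\limsup\frac{\log P(\mathcal E)}{\log k}\le-\frac{\big(\sigma-2\delta(1+\mu/\tilde I)\big)^2}{2\sigma^2(1-\tilde\rho)},
\]
where the right side is $-\infty$ if $\tilde\rho=1$.

Insert this in \eqref{eq:final} and take the supremum over $u$. Then let $n\to\infty$, $\delta\to0$ and $\tilde\rho\to\rho$. We obtain $\Rev-\BRev\le k^{\gamma+o(1)}$ if $\rho<1$, and a negligible bound if $\rho=1$. Proposition \ref{prop:lower} supplies the matching lower bound. \qed

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} reduces the cost of pure bundling to one number, which is computed class by class. The cost vanishes if $\rho>1/2$ and diverges if $\rho<1/2$. Both cases occur for familiar distributions.

\begin{example}
The score is convex in each of the following environments, so no ironing is needed.
\begin{center}
\begin{tabular}{lcc}
Values & $\rho$ & $\gamma$\\ \hline
Identical Weibull with shape $2$ & $\pi/(16-4\pi)$ & $-4.88$ (rounded)\\
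Identical half-normal & $1/(\pi-2)$ & $-3.03$ (rounded)\\
Exponential, means $1$ and $2$ in equal shares & $9/10$ & $-4$\\
Exponential, means $1$ and $11$ in shares $9:1$ & $4/13$ & $5/18$
\end{tabular}
\end{center}
The gain can also diverge with identical goods. If the density is proportional to $\exp(-x^r)$ with $r\ge1$, then $I=r$. As $r\to\infty$, we have $\rho\sim3/r$ and $\gamma\to1/2$.
\end{example}

Ironing cannot be omitted from the formula. Suppose the goods are identical and the score is concave, as it is for gamma and lognormal values. The residual of the score from its best affine fit is then zero or has the sign pattern $-,+,-$. Subtracting from a convex function its chord through the two sign changes shows that the residual is nonpositively correlated with every convex function. So $s^\circ$ is affine, $\rho=1$, and the gain is smaller than every power of $k$. For lognormal values with log-variance $a$, the ratio computed without ironing would be $a/(e^a-1)$, which can be arbitrarily small.

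The proof also restricts the allocation of every mechanism that does at least as well as bundling. For large $k$ we have $\lambda\le1/2$ on $\{S\ge p+\delta\ell\}$. Hence, if $\rho<1$, inequality \eqref{eq:final} gives $E[W;S\ge p+\delta_0\ell]\le k^{\gamma+o(1)}$ for each fixed $\delta_0>0$. When $\rho>1/2$, the expected total value withheld from these buyers tends to zero.

Several questions remain. The theorem does not decide the boundary case $\rho=1/2$. Because the factor $k^{o(1)}$ is unspecified, it gives no numerical guarantee for a particular $k$. The option in \eqref{eq:option} uses lotteries, and we have not determined the exponent for deterministic menus. Finally, our argument does not cover bounded supports, production costs or correlated values.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Drop the class index. The log-value has density $g(y)=e^yf(e^y)$, and $(\log g)'(y)=-s(e^y)$. By Assumption \ref{as:1}, $g$ decays at least exponentially as $y\to-\infty$, and faster than every exponential as $y\to\infty$. With Assumption \ref{as:2}, this gives (a).

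For large $y$ we have $s\ge1$ on $[e^y,\infty)$, so $1-\Phi(y)\le g(y)$. In the same way, $\Phi(y)\le Cg(y)$ for very negative $y$. Since $g$ is positive and continuous, $g/(\Phi(1-\Phi))$ is bounded away from zero, which is (b).

For (c), integrate by parts in each coordinate, using $(xf)'=-sf$. The boundary terms vanish because $xf(x)=g(\log x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:md}]
Replace $\xi_i$ by $\xi_i\mathbf 1\{|\xi_i|\le k^{1/4}\}$ minus its mean, and drop $r_k$. Call the resulting vector $Z_k'$. Since all moments are finite, $P(|Z_k-Z_k'|>\varepsilon)$ is negligible for every $\varepsilon>0$. For fixed $y$, each summand of $(\log k)\,y\cdot Z_k'$ is centered and uniformly $o(1)$. A second-order expansion gives
\[
\log E\exp\big((\log k)\,y\cdot Z_k'\big)=\big(y^\top\Sigma y/2+o(1)\big)\log k.
\]
The limit is finite and differentiable in $y$, so the G\"artner--Ellis theorem gives both bounds for $Z_k'$. They pass to $Z_k$ by exponential equivalence (Dembo and Zeitouni 1998, Theorems 2.3.6 and 4.2.13).
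\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:price}]
The function $yP(S>y)$ is continuous and tends to zero at both ends of $(0,\infty)$, so it has a maximizer $p$. Define the loss
\[
L(y):=ES-yP(S>y)=ES-y+yP(S\le y).
\]
For fixed $x>\sigma$, Lemma \ref{lem:md} gives $L(ES-x\ell)\le x\ell+k^{1-x^2/(2\sigma^2)+o(1)}=(x+o(1))\ell$. Hence $ES-p\le L(p)\le(\sigma+o(1))\ell$.

Suppose that $p\ge ES-x\ell$ for some fixed $x\in(0,\sigma)$ and infinitely many $k$. For these $k$,
\[
L(p)\ge E[S;S\le p]\ge(ES-2\sigma\ell)\,P(ES-2\sigma\ell<S<ES-x\ell)\ge k^{1-x^2/(2\sigma^2)+o(1)}.
\]
The exponent exceeds $1/2$, contradicting $L(p)=O(\ell)$. So $ES-p\ge(\sigma-o(1))\ell$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iron}]
Drop the class index. Let $\mathcal M$ be the closure in $L^2(f)$ of the convex cone $\{-M''/f:0\le M\in C_c^\infty(0,\infty)\}$. A function $\varphi\in L^2(f)$ has a convex version if and only if $\int\varphi M''\ge0$ for all such $M$. So the convex functions form the polar cone of $\mathcal M$, which is closed.

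Moreau's (1962) decomposition says that every vector is the orthogonal sum of its projections on a closed convex cone and on the polar cone. Thus $s=s^\circ+r$, where $r$ is the projection of $s$ on $\mathcal M$ and $E[rs^\circ]=0$. It follows that $E[ss^\circ]=I_j$ and that the squared distance from $s$ to $\mathcal M$ is $I_j$. The latter is (b), since excluding $M=0$ does not change the infimum. Every element of $\mathcal M$ is orthogonal to $1$ and $x$, so $Es^\circ=0$ and $E[xs^\circ]=\mu_j$.

Finally, extend $s^\circ$ from $[1/n,n]$ by supporting lines at the two endpoints. The resulting functions are convex and Lipschitz, and they lie between $s^\circ$ and a fixed supporting line at $1$. They converge to $s^\circ$ in $L^2(f)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $\omega:=(X/\ell-\sigma,\ Y/\ell)$ and $z:=T/\ell$. By Proposition \ref{prop:price}, Lemma \ref{lem:md} applies to $(\omega,z)$ with $\xi_j=(x-\mu_j,\varphi_j,s_j)$. Let $\Sigma_2$ be the upper left $2\times2$ block of $\Sigma$. By Lemma \ref{lem:iron}(a), as $\varphi_j\to s_j^\circ$ in every class,
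\[
\Sigma_2\to\begin{pmatrix}\sigma^2&\mu\\ \mu&I\end{pmatrix},\qquad(\Sigma_{31},\Sigma_{32})\to(\mu,I).
\]
The limiting matrix is invertible because $\rho<1$. Define $J_2(\omega):=\omega^\top\Sigma_2^{-1}\omega/2$ and $A\omega:=(\Sigma_{31},\Sigma_{32})\Sigma_2^{-1}\omega$. The rate function satisfies $J(\omega,z)\ge J_2(\omega)$, with equality if and only if $z=A\omega$.

Let $\omega^*:=(-\sigma,\delta)$ and $z^*:=A\omega^*$. In the limit $\varphi_j\to s_j^\circ$ we have
\[
z^*\to\delta,\qquad\partial_2J_2(\omega^*)\to\frac{\mu\sigma+\sigma^2\delta}{\sigma^2I-\mu^2},\qquad J_2(\omega^*)\to\frac1{2(1-\rho)}+O(\delta).
\]
So we can fix $\delta$, and then the $\varphi_j$, such that $z^*>0$, $\partial_2J_2(\omega^*)>0$ and $1-J_2(\omega^*)>\gamma-\varepsilon$. Next fix $\tau>0$ such that $\tau|\varphi_j'|\le1$ and $\tau|\partial_1J_2(\omega^*)|<\partial_2J_2(\omega^*)$.

Consider the wedge $\mathcal C:=\{\omega:|\omega_1+\sigma|\le\tau(\omega_2-\delta)\}$. On $\mathcal C$ we have $\nabla J_2(\omega^*)\cdot(\omega-\omega^*)\ge0$. By strict convexity of $J_2$, the point $(\omega^*,z^*)$ is the unique minimizer of $J$ on $\mathcal C\times\mathbb R$.

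By \eqref{eq:rev}, $R(u)-\BRev=E[\Delta(T-1)]$, where
\[
\Delta:=u-X_+=\tfrac12\big(\tau(Y-\delta\ell)-|X|\big)_+.
\]
Note that $\Delta>0$ exactly when $\omega$ is in the interior of $\mathcal C$.

For small $r>0$, put $\omega_r:=\omega^*+(0,r)$. On a small fixed neighborhood of $(\omega_r,A\omega_r)$, both $\Delta$ and $T-1$ exceed a positive multiple of $\ell$. Applying Lemma \ref{lem:md} and letting $r\to0$, we get
\[
E[\Delta(T-1)_+]\ge k^{1-J_2(\omega^*)+o(1)}.
\]

For large $k$, the event $\{\Delta>0,\ T<1\}$ forces $(\omega,z)$ into the closed set $\mathcal C\times(-\infty,z^*/2]$. This set omits the unique minimizer, and $J$ has compact level sets. So $J\ge J_2(\omega^*)+2c$ on it, for some $c>0$. Since $\|\Delta\|_n$ and $\|T-1\|_n$ are $O(\ell)$, H\"older's inequality with large $n$ gives
\[
E[\Delta(1-T)_+]\le k^{1-J_2(\omega^*)-c+o(1)}.
\]
The positive part dominates, which proves the claim.
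\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Let $x_i$, $y_i$ and $z_i$ denote $M_i/f_i$, $M_i'/f_i$ and $M_i''/f_i$, evaluated at $v_i$. These are continuously differentiable functions with compact support. We have $Ey_i=Ez_i=0$, and $K:=\sum_iEx_i$ is of exact order $k$. Define
\[
Q:=\frac1K\sum_{i<l}(z_ix_l-2y_iy_l+x_iz_l).
\]
Part (c) is immediate. For (a), observe that
\[
(z_ix_l-2y_iy_l+x_iz_l)f_i(v_i)f_l(v_l)=(\partial_i-\partial_l)^2\big[M_i(v_i)M_l(v_l)\big].
\]
Integrate first along lines on which only $v_i$ and $v_l$ vary and $v_i+v_l$ is fixed. On such a line $\chi(S)$ is constant, $\psi$ is convex, and $M_iM_l$ is a nonnegative test function. So each line contributes a nonnegative amount. Taking $\psi=\pm1$ gives the second claim in (a).

For (b), expand the sum over pairs:
\[
K\Big(Q-\sum_iz_i\Big)=\Big(\sum_iz_i\Big)\Big(\sum_ix_i-K\Big)-\Big(\sum_iy_i\Big)^2-\sum_i(x_iz_i-y_i^2).
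\]
By \eqref{eq:mom}, each term on the right is $O(k)$ in every $L^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
We have $0\le Eu=E[v\cdot q]-R(u)\le ES-\BRev=O(\ell)$. The norm bounds follow from \eqref{eq:mom} and Proposition \ref{prop:price}. By \eqref{eq:rev},
\[
R(u)-\BRev=E[u(T-1);S\le p]+E[w(T-1);S>p].
\]
By Lemma \ref{lem:Q}(a), the first term is at most $E[u(\tilde T-1);S\le p]$. This is at most $E[u|\tilde T|;\mathcal E]$, because $u\ge0$ and $\{S\le p,\ \tilde T>1\}\subset\mathcal E$.

For the second term, apply Lemma \ref{lem:basic}(c) to $(1-\lambda)w$. The factor $1-\lambda$ vanishes on $\{S\le p\}$, and $v\cdot\nabla(1-\lambda)=\kappa\lambda$ on $\{S>p\}$. Hence
\begin{equation}\label{eq:ray}
E[w(T-1);S>p]=-E[(1-\lambda)W]+E\big[w\big(\lambda(T+\kappa)-1\big);S>p\big].
\end{equation}
By Lemma \ref{lem:Q}(a), replacing $T$ by $\tilde T$ in the last term cannot decrease it. This gives \eqref{eq:dec}.

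Identity \eqref{eq:ray} also holds with $1$ in place of $w$ and $0$ in place of $W$. Its left side is then zero by \eqref{eq:foc}. Since $E[\lambda Q;S>p]=0$, we conclude that $E[D;S>p]=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Extend $h$ to $(0,\infty)^k$ by $h(y):=\max_{x\in G}h(x)e^{-\eta d(x,y)}$. The extension is positive and upper semicontinuous, and it has the same upper bound. Changing one coordinate changes it by a factor of at most $e^\eta$.

Let $V$ have density $h/Eh$ with respect to the prior. Given $V_1,\dots,V_{i-1}$, the density of $V_i$ with respect to $f_i$ is proportional to
\[
x\mapsto E\,h(V_1,\dots,V_{i-1},x,v_{i+1},\dots,v_k),
\]
where the expectation is over $v_{i+1},\dots,v_k$. Any two values of this function are within a factor $e^\eta$. So the conditional distribution function $\Psi$ of $\log V_i$ satisfies
\[
\Big|\log\frac{\Psi}{1-\Psi}-\log\frac{\Phi_i}{1-\Phi_i}\Big|\le\eta.
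\]
By Lemma \ref{lem:basic}(b), corresponding quantiles of $\Psi$ and $\Phi_i$ differ by at most $\theta$.

Generate $V_i$ and $v_i$ in turn from a common uniform variable, using independent uniform variables for different $i$. Then $v$ has the prior distribution, and $e^{-\theta}v\le V\le e^\theta v$ in every coordinate. Since $w$ is nonincreasing,
\[
Ew(e^{2\theta}V)\le Ew(e^\theta v)\le Ew(V).
\]
Multiply by $Eh$. Restricting the expectations to $G$ costs a negligible amount, by the Cauchy--Schwarz inequality and the bound $|w(v)|\le|Ew|+ES+S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Slow variation.} On the box $[\alpha/2,2\beta]^k$, the Lipschitz constants of
\[
\log\lambda,\qquad\log\zeta,\qquad H\zeta,\qquad\tilde T
\]
in the variable $\log v_i$ are at most $\kappa b/p$, $b^2/\sqrt k$, $b^3$ and $b+O(1)$, respectively. This follows from \eqref{eq:b} and Lemma \ref{lem:Q}(c). The maximum in the definition of $\hat N$ is at least $\kappa$. Therefore, on this box, $\log B$ and $\log\hat N$ are $\eta_1$-Lipschitz in each $\log v_i$, for some $\eta_1=k^{-1/2+o(1)}$. Both $B$ and $\hat N$ are at most $k^{O(1)}$ there.

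\emph{The good set.} Put $\xi_0:=1/H$ and
\[
G:=\{v\in[\alpha,2\beta]^k:\ |T(v)|\le H,\ S\ge ES/2\}.
\]
Within the box, a dilation by $e^{\xi}$ with $|\xi|\le2\xi_0$ changes $T$ by at most $2\xi_0kb=2\sqrt k$. By Lemma \ref{lem:md}, the events $\{|T|>H/2\}$ and $\{S<ES/2\}$ have negligible probability. So $P(e^\xi v\notin G)$ is negligible, uniformly in $\xi\in[0,2\xi_0]$.

The law of $e^\xi v$ has density
\[
\Lambda_\xi(v):=\exp\int_0^\xi T(e^{-r}v)\,dr
\]
with respect to the prior. For $v\in G$ and $\xi\in[0,2\xi_0]$, the integrand is at most $2H$ in absolute value. Thus $|\log\Lambda_\xi|\le4$, and $\log\Lambda_\xi$ is $2H$-Lipschitz in $\xi$. Also, for $x,y\in G$,
\[
|\log\Lambda_\xi(x)-\log\Lambda_\xi(y)|\le4b\xi_0\,d(x,y)=4k^{-1/2}d(x,y).
\]

\emph{Smoothing the jump.} Let $\nu(\xi):=\frac a2e^{-a|\xi-\xi_0|}$ with $a:=b^2H$. This probability density gives the negligible mass $e^{-b^2}$ to the complement of $[0,2\xi_0]$. Write $\hat\xi$ for the point of $[0,2\xi_0]$ nearest to $\xi$. For $v\in G$, define
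\[
g(v,\xi):=\nu(\xi)\,\hat N(e^{-\hat\xi}v)\,\Lambda_{\hat\xi}(v),\qquad h(v):=\int_{-\infty}^{\log(S/p)}g(v,\xi)\,d\xi.
\]
The function $h$ is positive, continuous and at most $k^{O(1)}$.

We check that $h$ is flat. The function $\log g$ is Lipschitz in $\xi$, with constant $a+k\eta_1+2H=k^{1/2+o(1)}$. For $x,y\in G$ and fixed $\xi$,
\[
|\log g(x,\xi)-\log g(y,\xi)|\le(2b\eta_1+4k^{-1/2})\,d(x,y).
\]
The upper limits of integration at $x$ and $y$ differ by at most $2b\,d(x,y)/ES$, which is $k^{-1+o(1)}d(x,y)$. Translate $\xi$ so that the two limits agree, and compare the integrands. This shows that $h$ is $\eta$-flat on $G$ for some $\eta=k^{-1/2+o(1)}$. We take $\eta\ge2b\eta_1$, so that $B$ is also $\eta$-flat on $G$, and we set $\theta:=\eta/c_0$.

\emph{The first inequality.} Let $\psi$ be either $1$ or $w$. Discard the values of $\xi$ outside $[0,2\xi_0]$, change variables using $\Lambda_\xi$, and then drop the condition $e^\xi v\in G$. The two omissions are negligible, because all the relevant moments are at most polynomial in $k$. We obtain
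\[
E[\psi h;G]\approx\int_0^{2\xi_0}\nu(\xi)\,E[\psi(e^\xi v)\hat N(v);S>p]\,d\xi.
\]
With $\psi=1$, this gives $E[h;G]\approx E[\hat N;S>p]$. With $\psi=w$, it gives $E[wh;G]\lesssim E[w\hat N;S>p]$, because $w(e^\xi v)\le w(v)$. Lemma \ref{lem:flat} now yields the first inequality.

\emph{The second inequality.} On $\{S\le p+\kappa\}$ we have $B\le H\exp(-\delta b\sqrt{\log k})$, which is negligible. Since $B\le H$ everywhere, we may replace $\{S>p\}$ by $G$ in both $E[wB;S>p]$ and $E[B;S>p]$. By convexity of $w$, for large $k$ and almost every $v$,
\[
w(v)\le w(e^{2\theta}v)+(e^{2\theta}-1)W(v)\le w(e^{2\theta}v)+3\theta W(v).
\]
So Lemma \ref{lem:flat}, applied to $B$, gives
\[
E[wB;S>p]\lesssim\bar w\,E[B;S>p]+3\theta E[BW].
\]
Since $W\le S$, the part of $E[BW]$ that comes from $\{S\le p+\kappa\}$ is negligible. On $\{S>p+\kappa\}$,
\[
\lambda\le(1+\kappa/p)^{-\kappa}=k^{-\delta^2/\mu+o(1)},\qquad\text{while}\qquad\theta H=k^{o(1)}.
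\]
Hence $3\theta B\le3\theta H\lambda\le(1-\lambda)/2$ on this event for large $k$, which proves the second inequality.
\end{proof}

\end{document}
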